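\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,amscd,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfI}{\mathbf I}
\newcommand{\bfJ}{\mathbf J}
\newcommand{\bfL}{\mathbf L}
\newcommand{\bfP}{\mathbf P}
\newcommand{\mC}{\mathcal C}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\mS}{\mathcal S}
\newcommand{\mX}{\mathcal X}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\oJ}{\overline J}
\newcommand{\oX}{\overline{\mathcal X}}
\newcommand{\oZ}{\overline{\mathcal Z}}
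\newcommand{\uw}{{\underline w}}
\newcommand{\ux}{{\underline x}}
\newcommand{\uy}{{\underline y}}
\newcommand{\tW}{\widetilde W}
\newcommand{\WO}{W_{\mathcal O}}
\newcommand{\bs}{\backslash}
\newcommand{\xcoch}{\mathbb X_\bullet}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\unip}{\mathrm{unip}}

\begin{document}

\title{Comparing affine Hecke categories along a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Yun and Zhu that identifies the unipotent
and monodromic affine Hecke categories of a tame quasi-split $p$-adic group with
those of the corresponding group over a Laurent series field. Both sides are
restrictions of one category of sheaves on a family of Hecke stacks over the
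affine line.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field. Its
Iwahori--Hecke algebra can be written down from root data and the size of the
residue field, so it does not see the characteristic of the local field. For the
affine Hecke category this is less evident, because the definition involves the
geometry of the affine flag variety. The question matters since structural results
such as Bezrukavnikov's equivalence \cite{Bez16} were proved over Laurent series
fields, while arithmetic applications need them over $p$-adic fields.

Two approaches are known. Bando \cite{Ban23} placed the two affine flag varieties
of an unramified group in one family and compared universally locally acyclic
sheaves on its fibers. Bartling and \c{C}ilo\u{g}lu \cite{BC26} extended this to
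tame groups and to motives, using Pappas--Zhu group schemes and nearby cycles. The
main theorems of both papers concern equivariant categories. Yun and Zhu
\cite{YZ25} treated the monodromic category as well. They assemble its neutral
block from finite Hecke categories by the colimit theorem of Tao and Travkin
\cite{TT20}, and reach the other blocks through tilting sheaves and a contracted
semidirect product. Li, Nadler, Varshavsky and Yun \cite{LNVY26} have since
simplified the proof of the colimit theorem, and extended it to disconnected loop
groups in the form of a Morita equivalence.

In this note we prove the whole theorem of \cite{YZ25} directly, working over one
affine line in Bando's parameter space. Let $F/\mathbb Q_p$ be a finite extension,
with integers $\mO$, uniformizer $\varpi$ and residue field $\kappa$. Put
$k=\overline\kappa$ and $F^\flat=\kappa(\!(u)\!)$. For a perfect $\kappa$-algebra
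$R$ write $\WO(R)=W(R)\otimes_{W(\kappa)}\mO$, and let $\breve\mO=\WO(k)$. Let $G$
be a pinned quasi-split connected reductive group over $F$ that splits over a tame
extension. Matching roots of $\varpi$ with roots of $u$ identifies the tame Galois
groups of $F$ and $F^\flat$. So the based root datum of $G$, with its Galois action,
defines a pinned group $G^\flat$ over $F^\flat$.

Let $LG:R\mapsto G(\WO(R)[1/p])$ be the loop group, regarded over $k$. Let $I$ be
the Iwahori subgroup given by the pinning, $I^+$ its pro-unipotent radical, and
$\mS=I/I^+$. Fix a prime $\ell\ne p$ and consider the $\infty$-categories of
$\bZ_\ell$-sheaves
\[
\mH_{\unip}=\Shv(I\bs LG/I),\qquad \mH_+=\Shv(I^+\bs LG/I^+),
\]
which are monoidal under convolution $*$. The monodromic category
$\mH_\mon\subset\mH_+$ of \cite{DLYZ25,Zhu25} is the full subcategory generated
under colimits by the objects $\mL*\mF*\mL'$, where $\mF\in\mH_+$ and $\mL,\mL'$ are
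monodromic sheaves on $\mS$, placed on $I^+\bs I/I^+$. Its product is that of
$\mH_+$, but it has a unit of its own. Pushforward $\sigma_*$ along the Frobenius
endomorphism acts on all three categories. A superscript $\flat$ denotes the same
objects for $G^\flat$.

\begin{thm}\label{thm:main}
There are canonical equivalences of $\bZ_\ell$-linear monoidal $\infty$-categories
\[
\mH_\mon\cong\mH^\flat_\mon,\qquad \mH_\unip\cong\mH^\flat_\unip,\qquad
\mH_+\cong\mH_+^\flat .
\]
They commute with $\sigma_*$ and match the standard and the costandard objects.
\end{thm}

The first two equivalences are \cite[Theorem 1.1]{YZ25}. We prove the last two by a
single argument, and the first follows formally from the third. The matching of
(co)standard objects is made precise in \eqref{eq:match}.

The argument is as follows. The two Hecke stacks are fibers of a stack $\mX$ over
the affine line. Let $\mC$ be the category of sheaves on $\mX$ that are constant
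along the line on each Bruhat cell. It is closed under convolution, because the
minimal parahorics have constant reductive quotients. A Bott--Samelson resolution
then shows that $\mC$ contains the standard objects, and that these restrict to
standard objects on the fibers. A map out of a standard object is computed on one
cell, so restriction from $\mC$ to either fiber is an equivalence.

\begin{rem}
\begin{enumerate}
\item We use no colimit theorem, no tilting sheaves and no parahoric group schemes
over $\mO[u]$. Nor do we use nearby cycles or the theory of local acyclicity. All
components of the loop group are treated at once, since a map from the affine line
to a torus is constant. Besides generalities on sheaves and algebraic groups, the
inputs are Bruhat--Tits theory over a field and the representability of the Witt
vector Grassmannian of $\GL_n$. Both already underlie the definition of the
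categories.
\item The family of rings and Lemma \ref{lem:ring} are due to Bando, and the
associated loop groups of tame groups and their Bruhat cells appear in \cite{BC26}.
Bando proves representability by carrying out the argument of \cite{BS17} over a
base. We replace this by a closed embedding into the ordinary Witt vector
Grassmannian. That finite Hecke categories see only reductive quotients is the
starting point of \cite{YZ25}; we need it only in semisimple rank one. Our use of
Bott--Samelson varieties is modeled on the usual proof that Schubert
stratifications are Whitney--Tate \cite{SW18}. Comparing fibers through sheaves
with prescribed restrictions to strata goes back to \cite[\S6.1]{BBD82}.
\end{enumerate}
\end{rem}

\section{Loop groups}

All test rings are perfect $k$-algebras, all schemes over $k$ are replaced by their
perfections, and quotients are taken in the \'etale topology. We write pfp for
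perfectly finitely presented. An \emph{ind-pfp scheme} is an increasing union of
separated pfp schemes along closed embeddings. Let $\bA=\Spec k[a^{1/p^\infty}]$ be
our base line, and let $\bA^\infty$ stand for any countable product of affine lines.
Boldface letters denote functors over $\bA$, and their products are taken over $\bA$.
We use two remarks throughout.
\begin{itemize}
\item[(R1)] Perfect rings are reduced. So inclusions between closed subfunctors,
and equalities between maps to a separated scheme, can be tested on geometric points.
\item[(R2)] The units of $k[a^{1/p^\infty}]$ are constants. So every map from $\bA$
to a torus is constant.
\end{itemize}

\subsection{Joining mixed and equal characteristic}
Let $H$ be the split pinned form of $G$, with maximal torus $T_H$ and Weyl group
$W_H$. Twisting $H$ by the Galois action on its based root datum gives a pinned
reductive group $\underline G$ over $\mO[u^{\pm1}]$, as in \cite{PZ13}. It
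specializes to $G$ under $u\mapsto\varpi$ and to $G^\flat$ under $\varpi\mapsto0$.
A generator of tame inertia acts on $H$ by a pinned automorphism $\theta$, of order
$d$ prime to $p$. Let $N$ be a multiple of $d$ prime to $p$, to be enlarged below.
The same generator multiplies $v=u^{1/N}$ by a primitive $N$-th root of unity
$\zeta\in\breve\mO$.

For a point $a\in R$ of $\bA$, put $\xi=\varpi-[a]u=\varpi-[a]v^N$ and
\[
K(R)=\bigl(\WO(R)[[u]]/\xi\bigr)[1/u],\qquad A(R)=\WO(R)[[v]]/\xi .
\]
Thus $A[1/v]=K[v]/(v^N-u)$, where we omit $R$ from the notation.

\begin{lem}\label{lem:ring}
The ring $A$ is $v$-torsion free and $v$-adically complete, and $A/v=R$. Hence every
element of $A[1/v]$ has a unique expansion $\sum_{i\gg-\infty}[r_i]v^i$ with
$r_i\in R$, functorially in $R$.
\end{lem}
\begin{proof}
The constant term $\varpi$ of $\xi$ is a nonzerodivisor in $\WO$, so the sequences
\begin{equation}\label{eq:res}
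0\to\WO[v]/v^m\xrightarrow{\ \xi\ }\WO[v]/v^m\to A/v^m\to0
\end{equation}
are exact. Their limit gives completeness. The case $m=1$ gives $A/v=R$ and, by the
snake lemma, the absence of $v$-torsion.
\end{proof}

For an affine $\breve\mO$-scheme $Y$ of finite type, put $\bfL Y(R)=Y(A[1/v])$ and
$\bfL^+Y(R)=Y(A)$. By the lemma, $\bfL Y$ is an ind-scheme and $\bfL^+Y$ is closed in
it. Let $\gamma$ act on $\bfL H$ by $\theta$ together with $v\mapsto\zeta v$, and define
\begin{equation}\label{eq:G}
\bfG(R)=\underline G(K(R))=\bfL H(R)^\gamma .
\end{equation}
We have $K(R)=\WO(R)[1/p]$ if $a=1$, and $K(R)=R(\!(u)\!)$ if $a=0$. So the fibers of
$\bfG$ at $1$ and $0$ are $LG$ and $LG^\flat$.

\subsection{Parahoric subgroups}
Let $z:\Spec C\to\bA$ be a geometric point. Then $K(C)$ is a complete discretely
valued field with uniformizer $u$ and residue field $C$, and $\bfG(z)$ is the group
of points of a tame quasi-split group over it. We recall its structure; see
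\cite{KP23,HR08}.
\begin{itemize}
\item[(BT1)] The standard apartment, with the origin given by the pinning, is
$X\otimes\mathbb R$, where $X=\xcoch(T_{H,\mathrm{ad}})^\theta$. The affine roots do
not depend on $z$, and have the form $\alpha+c$ with $\alpha$ a relative root and
$c\in\frac1d\bZ$. The Iwahori--Weyl group is
$\tW=\xcoch(T_H)_\theta\rtimes W_H^\theta$. Here $\mu\in\xcoch(T_H)$ is represented by
$\prod_{i=0}^{N-1}\gamma^i(\mu(v))$, and an element of $W_H^\theta$ by its Tits lift.
The Iwahori double cosets are indexed by $\tW$, and multiply by the rules of a Tits
system extended by the elements of length zero.
\end{itemize}
The Iwahori subgroup, the simple reflections $s$, the length $l$ and the Bruhat order
all refer to the dominant alcove $\mathfrak f_1$ whose closure contains the origin.
Let $\mathfrak f_s$ be its face of codimension one fixed by $s$. In this subsection
$y$ denotes $1$ or a simple reflection.

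Each $\mathfrak f_y$ contains a point of $X\otimes\bZ_{(p)}$. Indeed, the simple
relative roots form a basis of the dual of $X$, so every non-divisible root is
primitive. Divisible roots occur only if $d$ is even, and then $p\neq2$. Hence every
wall has an equation $\alpha=c$ with $\alpha$ primitive and $c\in\bZ_{(p)}$, and its
$\bZ_{(p)}$-points are dense in it. After enlarging $N$, choose $\lambda_y\in X$ with
$\lambda_y/N\in\mathfrak f_y$.

Conjugation by $\lambda_y(v)$ identifies $\bfG$ with $(\bfL H)^{\gamma_y}$, where
$\gamma_y=\Ad\lambda_y(\zeta)^{-1}\circ\gamma$. This automorphism satisfies
$\gamma_y^N=1$. It preserves $\bfL^+H$ and the kernel $\bfH_i$ of reduction modulo $v^i$.
It acts on $\bfL^+H/\bfH_1=H_k\times\bA$ by
$\theta_y=\Ad\lambda_y(\zeta)^{-1}\circ\theta$, and on
$\bfH_i/\bfH_{i+1}=\operatorname{Lie}H_k\times\bA$ by $\zeta^i\theta_y$. Neither formula
involves $a$. Let $M_y$ be the neutral component of $H_k^{\theta_y}$. Let
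$\bfP_y\subset\bfG$ correspond to the preimage of $M_y$ in $(\bfL^+H)^{\gamma_y}$. It is
a closed subgroup, with a reduction map $\rho_y:\bfP_y\to M_y$.

\begin{lem}\label{lem:fixed}
For $i\geq1$, every $\gamma_y$-stable coset $g\bfH_i(R)\subset\bfL H(R)$ contains a
fixed point. Consequently:
\begin{enumerate}
\item $\bfP_y\cong M_y\times\bA^\infty\times\bA$ as a scheme over $M_y\times\bA$;
\item $\bfG/\ker\rho_y=(\bfL H/\bfH_1)^{\gamma_y}$.
\end{enumerate}
\end{lem}
\begin{proof}
The set $g\bfH_i(R)/\bfH_{i+1}(R)$ is a torsor under an $R$-module, and $\gamma_y$ acts
on it affinely. As $N$ is invertible in $R$, the barycenter of an orbit is a stable
coset of $\bfH_{i+1}(R)$. Repeating this and passing to the limit gives a fixed point.
Part (2) follows at once. It also follows that $\rho_y$ and the maps
$\bfH_i^{\gamma_y}\to(\operatorname{Lie}H_k)^{\zeta^i\theta_y}\times\bA$ are surjective on
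$R$-points. Their targets are affine, so they have sections over $\bA$. The product of
these sections is the isomorphism in (1).
\end{proof}

The second fact we need is tame descent; see \cite{Pr20} and \cite[\S2]{PR22}.
\begin{itemize}
\item[(BT2)] For every $z$, the group $\bfP_y(z)$ is the parahoric subgroup of
$\mathfrak f_y$, and $\rho_y$ is the projection to its reductive quotient.
\end{itemize}
Indeed, $\lambda_y/N$ becomes hyperspecial after adjoining $v$, so its stabilizer in
$\bfG(z)$, for the extended building, is $H(A(C))^{\gamma_y}$. The corresponding fixed
point scheme is smooth \cite[Proposition 3.4]{Ed92}. By the proof of Lemma
\ref{lem:fixed}, its special fiber is an extension of $H_C^{\theta_y}$ by a connected
unipotent group.

In particular $M_1$ is the torus $\mS=(T_{H,k}^\theta)^\circ$, and $M_s$ has semisimple
rank one and maximal torus $\mS$. Let $B_s=\mS U_s\subset M_s$ be the Borel subgroup
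whose root is the gradient of the simple affine root of $s$. Put $\bfI=\bfP_1$ and
$\bfI^+=\ker\rho_1$. By (BT2) and (R1), these groups and $\rho_1$ do not depend on our
choices. Their fibers at $1$ and $0$ are $I,I^+$ and $I^\flat,I^{\flat,+}$, and
\begin{equation}\label{eq:rankone}
\bfI=\rho_s^{-1}(B_s),\qquad \bfI^+=\rho_s^{-1}(U_s),\qquad
\rho_s|_{\bfI}\equiv\rho_1 \bmod U_s .
\end{equation}

\subsection{Affine flag varieties}
By \cite{BS17} (see also \cite{Zhu17}), for a finite free $\WO$-module $E$, the finite
projective submodules $E'$ with $\varpi^mE\subset E'\subset E$ are parametrized by the
perfection of a projective scheme. We deduce representability for the family from this.

\begin{prop}\label{prop:rep}
The quotients $\bfG/\bfI^+$ and $\bfG/\bfI$ are ind-pfp schemes.
\end{prop}
\begin{proof}
\emph{The group $\GL_n$.} Let $\Gr(R)$ be the set of finite projective $A$-submodules
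$L\subset A[1/v]^n$ that span $A[1/v]^n$. By Lemma \ref{lem:ring}, such an $L$ is free
locally on $\Spec R$, and the condition $v^mA^n\subset L\subset A^n$ defines a closed
subfunctor $\Gr^m$. We show that $\Gr^m$ is a separated pfp scheme. It follows that
$\Gr=\bigcup_m v^{-m}\Gr^{2m}$ is ind-pfp and equals $\bfL\GL_n/\bfL^+\GL_n$.

Let $E=(\WO[v]/v^{m+1})^n$, so that $E/\xi E=A^n/v^{m+1}A^n$. The rule $A^n/L=Q=E/E'$
is a bijection between all $A$-modules $L$ with $v^mA^n\subset L\subset A^n$ and all
$\WO$-submodules $E'\subset E$ with
\begin{equation}\label{eq:cond}
\xi E+v^mE\subset E',\qquad vE'\subset E'.
\end{equation}
Note that $\varpi^mQ=0$. We claim that $L$ is finite projective over $A$ if and only if
$E'$ is finite projective over $\WO$. Base change on either side is given by base change
of $Q$, and \eqref{eq:cond} is a closed condition on a projective $E'$. So the claim
exhibits $\Gr^m$ as a closed subscheme of the product of $\bA$ with the scheme recalled
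above.

Suppose $L$ is finite projective. Since $v^mQ=0$, we have
\[
Q\oplus Q[1]\simeq Q\otimes^{\mathbb L}_AA/v^m\simeq[\,L/v^mL\to A^n/v^mA^n\,].
\]
By \eqref{eq:res}, the right side is a perfect complex over $\WO$ of Tor-amplitude in
$[-2,0]$. Hence $Q$ is perfect of Tor-amplitude in $[-1,0]$, and $E'$ is finite projective.

Conversely, suppose $E'$ is finite projective. Then $E'\to E$ stays injective after base
change in $R$, because it is an isomorphism after inverting $\varpi$. So
$L/vL=E'/(vE'+\xi E)$ is a finitely presented $R$-module whose formation commutes with
base change. Its fibers have dimension $n$, since $A$ is a discrete valuation ring when
$R$ is a field. As $R$ is reduced, $L/vL$ is projective of rank $n$. Lift it to a
projective $A$-module $P$ of rank $n$ with a map $P\to L$. The module $L$ is finitely
generated, so this map is surjective by Nakayama's lemma. By comparing ranks it is
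bijective after inverting $v$, and hence bijective.

\emph{The group $H$.} This step is standard. Embed $H$ in $\GL_n$ over $\breve\mO$. Then
$Y=\GL_n/H$ is affine of finite type \cite[\S9]{Al14}, and $\GL_n\to Y$ is smooth and
surjective. Since $A$ is complete, points of $\bfL^+Y$ lift to $\bfL^+\GL_n$ \'etale
locally on $R$. So $\bfL H/\bfL^+H\subset\Gr$ is the locus of those $gA^n$ for which
$g^{-1}H\in\bfL Y$ lies in $\bfL^+Y$. This is a closed condition.

\emph{The group $\bfG$.} The quotient $\bfL H/\bfH_1$ is an $H_k$-torsor over
$\bfL H/\bfL^+H$, so it is ind-pfp. By Lemma \ref{lem:fixed}(2), $\bfG/\bfI^+$ is closed
in it. Dividing by $\mS$, we find that $\bfG/\bfI$ is closed in the associated bundle
with affine fiber $H_k/\mS$.
\end{proof}

\subsection{Bruhat cells}\label{ss:cells}
Let $\Gamma\subset\bfG(\bA)$ be the group of sections that normalize the maximal torus at
every geometric point $z$, and whose class in $\tW$ does not depend on $z$. The
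representatives in (BT1) show that $\Gamma\to\tW$ is surjective. We write $\dot w$ for a
lift of $w$. The kernel lies in $\bfI(\bA)$, and by (R2) it is sent by $\rho_1$ to
$\mS(k)$. This map is equivariant for $\Gamma$, which acts on $\mS$ through $W_H^\theta$.
Pushing out along it gives a group scheme over $k$,
\[
1\to\mS\to\mN\to\tW\to1,
\]
with a homomorphism $\Gamma\to\mN(k)$, written $\dot w\mapsto\langle\dot w\rangle$. Let
$\mS_w$ be the component of $\mN$ over $w$.

Let $\bfG_w\subset\bfG$ consist of the points that lie in the double coset of $w$ at every
geometric point. Define $\bfG_{\leq w}$ likewise, using the union of the double cosets of
all $w'\leq w$. By (R1) we have $\bfG_{\leq s}=\bfP_s$, and
$\bfG_{\leq w}=\bfG_w=\dot w\bfI$ if $l(w)=0$. For a nonempty sequence
$\uw=(w_1,\dots,w_r)$ in $\tW$, put
\[
\bfG_\uw=\bfG_{w_1}\times^{\bfI}\dots\times^{\bfI}\bfG_{w_r},\qquad
\bfG_{\leq\uw}=\bfG_{\leq w_1}\times^{\bfI}\dots\times^{\bfI}\bfG_{\leq w_r}.
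\]
Call $\uw$ \emph{reduced} if $l(w_1\cdots w_r)=\sum l(w_i)$. A \emph{letter} is a simple
reflection or an element of length zero, and a \emph{word} is a sequence of letters.

\begin{lem}\label{lem:cells}
\begin{enumerate}
\item $\bfG_{\leq w}/\bfI$ is a closed pfp subscheme of $\bfG/\bfI$, and $\bfG_w/\bfI$ is
open in it. Finite unions of these closed subschemes exhaust $\bfG/\bfI$.
\item For a reduced word $\uy$ with product $w$, the multiplication
$\bfG_{\leq\uy}\to\bfG_{\leq w}$ is pfp proper, and the preimage of $\bfG_w$ is $\bfG_\uy$.
\item For a reduced sequence $\uw$ with product $w$, the multiplication
$\bfG_\uw\to\bfG_w$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:fixed}(1) and \eqref{eq:rankone}, $\bfG_{\leq\uy}/\bfI$ is an iterated
$\mathbb P^1$-bundle over $\bA$. By Proposition \ref{prop:rep}, its map to $\bfG/\bfI$ is
proper and has closed image. The rules of a Tits system show that on geometric points
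this image is $\bfG_{\leq w}/\bfI$, and that $\bfG_\uy/\bfI$ is the preimage of
$\bfG_w/\bfI$ and maps bijectively onto it. A pfp closed subscheme of $\bfG/\bfI$ has
finitely many generic points, and each lies in some cell. This proves (1) and (2). A
proper map that is bijective on geometric points is a universal homeomorphism, and for
perfect schemes this is an isomorphism \cite[Lemma 3.8]{BS17}. This proves (3) for words.
The general case follows by concatenating words.
\end{proof}

\begin{lem}\label{lem:pi}
There is a unique map $\pi_w:\bfG_w\to\mS_w$ such that
$\pi_w(i\dot wi')=\rho_1(i)\langle\dot w\rangle\rho_1(i')$ for $i,i'\in\bfI$ and
$\dot w\in\Gamma$ over $w$. Moreover, $\bfG_w\cong\mS_w\times\bA^\infty\times\bA$ over
$\mS_w\times\bA$.
\end{lem}
\begin{proof}
Uniqueness follows from (R1), and the formula for one lift $\dot w$ implies it for all.
If $l(w)=0$, put $\pi_w(\dot wi)=\langle\dot w\rangle\rho_1(i)$. This is also left
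equivariant, since $\dot w$ normalizes $\bfI$ and $\bfI^+$ and acts on $\mS$ through $w$.

For $w=s$, let $n_s\in M_s(k)$ represent the reflection, and consider
\[
\bfG_s\xrightarrow{\rho_s}B_sn_sB_s=U_s\times n_s\mS\times U_s\to n_s\mS .
\]
This map is equivariant on both sides by \eqref{eq:rankone}. By (R2) it sends $\dot s$ to a
$k$-point. Matching this point with $\langle\dot s\rangle$ identifies the $\mS$-bitorsors
$n_s\mS$ and $\mS_s$, and defines $\pi_s$. In general, choose a reduced word $\uy$ for $w$
and put $\pi_w(g_1\cdots g_r)=\pi_{y_1}(g_1)\cdots\pi_{y_r}(g_r)$, using Lemma
\ref{lem:cells}(3).

For the last claim, let $e_s:U_s\times\bA\to\bfI^+$ be a section of $\rho_s$. Then
$(t,i)\mapsto e_s(t)\dot si$ is an isomorphism $U_s\times\bfI\cong\bfG_s$. Multiplying
along $\uy$ gives $\bfG_w\cong\mathbb G_a^{l(w)}\times\bfI$, with
$\pi_w(t,i)=\langle\dot y_1\cdots\dot y_r\rangle\rho_1(i)$. Now apply Lemma
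\ref{lem:fixed}(1) to $\bfI$.
\end{proof}

Finally, the first description in \eqref{eq:G} is defined over $\kappa$. So the Frobenius
$\sigma$ acts on $\bfG\to\bA$ and preserves the fibers at $0$ and $1$. In the second
description, the descent datum fixes $v$ and acts on $H$ by a pinned automorphism. It
therefore preserves the alcove and permutes the representatives in (BT1). Hence $\sigma$
preserves $\bfI$, $\bfI^+$ and $\Gamma$, acts on $\mN$, and satisfies
\begin{equation}\label{eq:frob}
\sigma(\bfG_w)=\bfG_{\sigma(w)},\qquad \sigma\circ\pi_w=\pi_{\sigma(w)}\circ\sigma .
\end{equation}

\section{Proof of the theorem}

\subsection{Sheaves on the family}
As in \cite{YZ25}, we use the sheaf theory of \cite[\S10]{Zhu25}. On a pfp scheme, $\Shv$ is
the ind-completion of the constructible derived category. Using $!$-pullbacks, one extends
it to affine schemes by colimits and then to prestacks by limits. It satisfies \'etale
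descent, so sheaves on a quotient stack are the limit of sheaves on the terms of the bar
construction. We need the following general properties.
\begin{itemize}
\item[(S1)] The functors $f^!$ for all $f$, $f_*$ for ind-pfp $f$, and $\boxtimes$ preserve
colimits and form a lax symmetric monoidal functor on correspondences. In particular $f_*$
commutes with $!$-pullback (base change). If $f$ is pfp proper, $f_*$ is left adjoint to $f^!$.
\item[(S2)] Given a finite stratification by pfp locally closed embeddings $j_\alpha$, every
sheaf $\mF$ is an iterated extension of the $j_{\alpha*}j_\alpha^!\mF$. On an increasing union
of pfp closed substacks $i_n$, it is the colimit of the $i_{n*}i_n^!\mF$.
\item[(S3)] Pullback along $Y\times\bA^\infty\to Y$ is fully faithful. Pullback along a gerbe
for a connected pro-unipotent group is an equivalence.
\item[(S4)] For an open embedding $j$ of pfp algebraic stacks, $j^!$ has a left adjoint $j_!$.
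It commutes with smooth pullback, and hence with pullback along $Y\times\bA^\infty\to Y$.
\end{itemize}

Let $(\bfJ,\oJ)$ be either $(\bfI,\mS)$ or $(\bfI^+,1)$, so that $\bfJ=\rho_1^{-1}(\oJ)$. Put
\[
\mX=\bfJ\bs\bfG/\bfJ,\qquad \mX_w=\bfJ\bs\bfG_w/\bfJ,\qquad
\oX=\oJ\bs\mN/\oJ,\qquad \oX_w=\oJ\bs\mS_w/\oJ .
\]
We have maps $j_w:\mX_w\to\mX$ and $\pi_w:\mX_w\to\oX_w$. A superscript $b\in\{0,1\}$ denotes
the fiber at $a=b$, and $r_b$ denotes $!$-restriction to it. Thus $\Shv(\mX^1)$ is $\mH_\unip$
or $\mH_+$, and $\Shv(\mX^0)$ is $\mH^\flat_\unip$ or $\mH^\flat_+$.

By Lemma \ref{lem:cells}(1), the projection $\mX\to\bB\bfJ$ is ind-pfp. So the \v Cech nerve of
$\bB\bfJ\to\bB\bfG$ makes $\mX$ an algebra in correspondences over $\bA$
\cite[\S8.1]{Zhu25}, and (S1) makes $\Shv(\mX)$ monoidal under fiberwise convolution. The
functor $r_b:\Shv(\mX)\to\Shv(\mX^b)$ is monoidal and $\sigma_*$-equivariant. Indeed, the point
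$\{b\}$ is a commutative algebra in correspondences over $\bA$, with unit $\bA\leftarrow\{b\}$.
Tensoring this unit with $\mX$ gives the $\sigma$-equivariant map of algebras that induces $r_b$.
The category $\Shv(\oX)$ is also monoidal under convolution.

\begin{lem}\label{lem:ff}
The functor $\pi_w^!:\Shv(\oX_w)\to\Shv(\mX_w)$ is fully faithful, and
$(\pi_w^b)^!=r_b\circ\pi_w^!$ is an equivalence.
\end{lem}
\begin{proof}
By Lemmas \ref{lem:fixed}(1) and \ref{lem:pi}, the map induced by $\pi_w$ on each term of the bar
constructions is a projection with fiber $\bA^\infty\times\bA$. So the first claim follows from
(S3). The map $\pi^1_w$ is the usual gerbe for the connected pro-unipotent group
$I^+\cap\dot wI^+\dot w^{-1}$, and likewise for $\pi^0_w$. So the second claim also follows
from (S3).
\end{proof}

We now define the full subcategory
\[
\mC=\{\mF\in\Shv(\mX)\mid j_w^!\mF\text{ lies in the essential image of }\pi_w^!
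\text{ for all }w\in\tW\}.
\]
By Lemma \ref{lem:ff} it is closed under colimits, shifts and extensions. By \eqref{eq:frob},
$\sigma_*$ restricts to an automorphism of $\mC$.

\subsection{Costandard objects}
For $\mK\in\Shv(\oX_w)$ put $\nabla_w(\mK)=j_{w*}\pi_w^!\mK$. These objects lie in $\mC$ by base
change, and generate it under colimits by (S2). Similarly, the objects
$\nabla^b_w(\mK)=j^b_{w*}(\pi^b_w)^!\mK$ generate $\Shv(\mX^b)$, by (S2) and Lemma \ref{lem:ff}.
By base change, $r_b\nabla_w(\mK)=\nabla_w^b(\mK)$.

For any sequence $\uw$ with product $w$, put $\mX_\uw=\bfJ\bs\bfG_\uw/\bfJ$. Let
$m_\uw:\mX_\uw\to\mX$ be the multiplication, and $\pi_\uw:\mX_\uw\to\oX_w$ the product of the
maps $\pi_{w_i}$.

\begin{lem}\label{lem:conv}
For $\mK_i\in\Shv(\oX_{w_i})$ and $\mK=\mK_1*\dots*\mK_r$, we have
\[
\nabla_{w_1}(\mK_1)*\dots*\nabla_{w_r}(\mK_r)\cong m_{\uw*}\pi_\uw^!\mK .
\]
If $\uw$ is reduced, the right side is $\nabla_w(\mK)$. For any $\uw$, every object of
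$\Shv(\oX_w)$ has the form $\mK_1*\dots*\mK_r$.
\end{lem}
\begin{proof}
Consider the square
\[
\begin{CD}
\bfJ\bs\bfG_{w_1}\times^{\bfJ}\dots\times^{\bfJ}\bfG_{w_r}/\bfJ @>>> \mX_\uw\\
@VVV @VV{\pi_\uw}V\\
\oJ\bs\mS_{w_1}\times^{\oJ}\dots\times^{\oJ}\mS_{w_r}/\oJ @>>> \oX_w .
\end{CD}
\]
It is Cartesian, because both rows are torsors under $(\mS/\oJ)^{r-1}$. By (S1), the convolution of
the $\nabla_{w_i}(\mK_i)$ is obtained by pulling $\mK_1\boxtimes\dots\boxtimes\mK_r$ back to the
upper left corner and pushing it forward to $\mX$. Base change in the square gives the formula. The
second claim is Lemma \ref{lem:cells}(3). For the third, let $\mK_2,\dots,\mK_r$ be translates of
the unit by $k$-points of $\mS_{w_2},\dots,\mS_{w_r}$. As $\oJ$ is normal in $\mN$, convolution with
these objects is a translation, so it is an equivalence $\Shv(\oX_{w_1})\cong\Shv(\oX_w)$.
\end{proof}

\begin{prop}\label{prop:monoidal}
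The category $\mC$ is a monoidal subcategory of $\Shv(\mX)$.
\end{prop}
\begin{proof}
By base change, $\nabla_1$ sends the unit of $\Shv(\oX)$ to the unit of $\Shv(\mX)$.

Let $s$ be a simple reflection and $J_s=\oJ U_s\subset M_s$. By \eqref{eq:rankone},
$\bfP_s/\bfJ=M_s/J_s\times\bA$. So base change shows that
\[
\rho_s^!:\Shv(J_s\bs M_s/J_s)\to\Shv(\bfJ\bs\bfP_s/\bfJ)\subset\Shv(\mX)
\]
commutes with convolution. The open stratum of $J_s\bs M_s/J_s$ is $\oX_s$, and the closed stratum
is a $U_s$-gerbe over $\oX_1$, compatibly with $\pi_s$ and $\pi_1$. Hence the image of $\rho_s^!$
contains every $\nabla_s(\mK)$. By (S2) and (S3), each object of this image is an extension of an
object $\nabla_s(\cdot)$ by an object $\nabla_1(\cdot)$. In particular, this holds for
$\nabla_s(\mK)*\nabla_s(\mK')$.

By Lemma \ref{lem:conv}, each generator of $\mC$ is a product of objects $\nabla_y(\mK)$ with $y$ a
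letter. So it suffices to show that $\nabla_y(\mK)*\nabla_w(\mK')\in\mC$ for all $w$. If $(y,w)$ is
reduced, this is Lemma \ref{lem:conv}. Otherwise $y=s$ and $w=sw'$ with $(s,w')$ reduced. Write
$\nabla_w(\mK')=\nabla_s(\mK_1)*\nabla_{w'}(\mK_2)$. By the previous paragraph and Lemma
\ref{lem:conv}, $\nabla_s(\mK)*\nabla_w(\mK')$ is then an extension of an object $\nabla_w(\cdot)$
by an object $\nabla_{w'}(\cdot)$.
\end{proof}

\subsection{Standard objects}
On a fiber, the standard objects are $\Delta^b_w(\mK)=j^b_{w!}(\pi_w^b)^!\mK$, where $j^b_{w!}$ is
left adjoint to $(j_w^b)^!$. Extension by zero need not commute with $!$-restriction in general.
The next proposition shows that here it does.

\begin{prop}\label{prop:std}
For $\mK\in\Shv(\oX_w)$ there is an object $\Delta_w(\mK)\in\Shv(\mX)$, supported on
$\bfJ\bs\bfG_{\leq w}/\bfJ$, such that:
\begin{enumerate}
\item $j_w^!\Delta_w(\mK)=\pi_w^!\mK$, and $j_w^!$ induces an isomorphism
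$\Hom(\Delta_w(\mK),\mF)\cong\Hom(\pi_w^!\mK,j_w^!\mF)$ for all $\mF\in\Shv(\mX)$;
\item $r_b\Delta_w(\mK)=\Delta_w^b(\mK)$ for $b=0,1$;
\item $\Delta_w(\mK)\in\mC$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a reduced word $\uy=(y_1,\dots,y_r)$ for $w$. For a letter $y$ of length zero, set
$M_y=\mS_y$, $U_y=1$ and $\rho_y=\pi_y$. The maps $\rho_{y_i}$ induce
\[
q:\ \mZ=\bfJ\bs\bfG_{\leq\uy}/\bfJ\ \longrightarrow\
\oZ=\oJ\bs(U_{y_1}\bs M_{y_1}/U_{y_1})\times^{\mS}\dots\times^{\mS}
(U_{y_r}\bs M_{y_r}/U_{y_r})/\oJ .
\]
The target is a pfp algebraic stack over $k$, with smooth atlas $M=\prod M_{y_i}$. The Bruhat
decompositions of the $M_{y_i}$ stratify it. The strata $\oZ_\ux$ are indexed by the words $\ux$
obtained from $\uy$ by replacing some simple reflections by $1$. We have
$q^{-1}(\oZ_\ux)=\mX_\ux$, and $\pi_\ux$ factors as $\mX_\ux\to\oZ_\ux\to\oX_{x_1\cdots x_r}$. The
second arrow is a gerbe for a vector group, and is an isomorphism if $\ux=\uy$. Let
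$\bar\jmath:\oX_w=\oZ_\uy\to\oZ$ be the open stratum, and $j:\mX_w=\mX_\uy\to\mZ$ its preimage.
Let $m:\mZ\to\mX$ be the multiplication, and define
\[
\Delta_w(\mK)=m_*\,q^!\,\bar\jmath_!\mK .
\]

(1) The stack $\mZ$ is the quotient of $\prod\bfG_{\leq y_i}$ by $\bfJ\times\bfI^{r-1}\times\bfJ$.
By Lemmas \ref{lem:fixed}(1) and \ref{lem:pi}, each term of the bar construction is a product of
$M$, a torus, $\bA^\infty$ and $\bA$, and it maps to $\oZ$ through the projection to $M$. By (S4),
the pullback of $\bar\jmath_!\mK$ to each term is the extension by zero of its restriction to the
preimage of $\mX_w$. Morphisms on $\mZ$ are the limit of morphisms on these terms. Hence $j^!$
induces an isomorphism
\[
\Hom(q^!\bar\jmath_!\mK,\,m^!\mF)\cong\Hom(\pi_w^!\mK,\,j^!m^!\mF).
\]
By Lemma \ref{lem:cells}, $m$ is proper and is an isomorphism over $\mX_w$, and $mj=j_w$. So (1)
follows from (S1).

(2) By base change, $r_b\Delta_w(\mK)=m^b_*(q^b)^!\bar\jmath_!\mK$. The proof of (1), with the
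factor $\bA$ omitted, shows that this object is $j^b_{w!}(\pi^b_w)^!\mK$.

(3) By (S2) and (S3), $\bar\jmath_!\mK$ is an iterated extension of $*$-extensions from the strata
$\oZ_\ux$ of pullbacks of objects $\mK_\ux\in\Shv(\oX_{x_1\cdots x_r})$. By base change,
$\Delta_w(\mK)$ is an iterated extension of the objects $m_{\ux*}\pi_\ux^!\mK_\ux$. These are
convolutions of costandard objects by Lemma \ref{lem:conv}, so they lie in $\mC$ by Proposition
\ref{prop:monoidal}.
\end{proof}

\subsection{Restriction to a fiber}

\begin{prop}\label{prop:equiv}
For $b=0,1$, the functor $r_b:\mC\to\Shv(\mX^b)$ is an equivalence.
\end{prop}
\begin{proof}
Let $\mF\in\mC$, and write $j_w^!\mF=\pi_w^!\mK'$. Restriction to the cell and to the fiber give a
commutative square
\[
\begin{CD}
\Hom(\Delta_w(\mK),\mF) @>{r_b}>> \Hom(\Delta^b_w(\mK),r_b\mF)\\
@VVV @VVV\\
\Hom(\pi_w^!\mK,\pi_w^!\mK') @>{r_b}>> \Hom((\pi^b_w)^!\mK,(\pi^b_w)^!\mK').
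\end{CD}
\]
The vertical arrows are isomorphisms by Proposition \ref{prop:std}, and the bottom arrow is one by
Lemma \ref{lem:ff}. So the top arrow is an isomorphism.

By Proposition \ref{prop:std} and (S2), $\Delta_w(\mK)$ is an iterated extension of $\nabla_w(\mK)$
and objects $\nabla_{w'}(\cdot)$ with $w'<w$. By induction on length, the objects $\Delta_w(\mK)$
therefore generate $\mC$ under colimits. Since $r_b$ preserves colimits, it is fully faithful on
$\mC$. Its image is closed under colimits and contains the generators $\nabla^b_w(\mK)$, so it is
all of $\Shv(\mX^b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:monoidal} and \ref{prop:equiv}, both arrows in
\[
\Shv(\mX^1)\xleftarrow{\ r_1\ }\mC\xrightarrow{\ r_0\ }\Shv(\mX^0)
\]
are $\sigma_*$-equivariant $\bZ_\ell$-linear monoidal equivalences. Put $\Phi=r_0\circ r_1^{-1}$.
The diagram depends only on the pinned group and $\varpi$, since $N$, the $\lambda_y$ and the reduced
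words do not affect $\mX$ or $\mC$. Restricting $\Delta_w(\mK)$ and $\nabla_w(\mK)$ to the two fibers
gives
\begin{equation}\label{eq:match}
\Phi(\Delta^1_w(\mK))\cong\Delta^0_w(\mK),\qquad \Phi(\nabla^1_w(\mK))\cong\nabla^0_w(\mK),
\end{equation}
naturally in $\mK\in\Shv(\oX_w)$. For $\bfJ=\bfI$ we obtain $\mH_\unip\cong\mH^\flat_\unip$; the usual
(co)standard objects arise when $\mK$ is a shift of the dualizing sheaf. For $\bfJ=\bfI^+$ we obtain
$\mH_+\cong\mH_+^\flat$.

In the latter case $\oX_1=\mS$. By \eqref{eq:match}, $\Phi$ sends
$\nabla^1_1(\mL)*\mF*\nabla^1_1(\mL')$ to $\nabla^0_1(\mL)*\Phi(\mF)*\nabla^0_1(\mL')$ for all
$\mL,\mL'\in\Shv(\mS)$. Hence it restricts to a $\sigma_*$-equivariant equivalence
$\mH_\mon\cong\mH_\mon^\flat$ of non-unital monoidal categories. Both sides have units, and an
isomorphism of the underlying non-unital algebras of two unital algebras lifts to a unital one,
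uniquely up to contractible choice \cite[Theorem 5.4.3.8]{Lu17}. So this equivalence is monoidal,
compatibly with $\sigma_*$. Taking $\mK$ in \eqref{eq:match} to be a monodromic sheaf on $\mS_w$,
for instance a cofree one, shows that it matches the monodromic (co)standard objects.
\end{proof}

\end{document}
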